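\documentclass[10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}

\title{Measuring directed dependence at the parametric rate\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Directed dependence measures equal $0$ exactly under independence and $1$ exactly when $Y$ is a
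function of $X$. Known root-$n$ confidence intervals for them require smoothness that grows with
the dimension $d$ of $X$. We show that the two defining properties do not force this. For each
sensitivity-based measure $\Lambda_\varphi$, including Chatterjee's coefficient, and each $\eps>0$
we construct a continuous, convex dependence measure $\kappa$ with
$1-\Lambda_\varphi\le 1-\kappa\le(1+\eps)(1-\Lambda_\varphi)$ for all distributions. Its rank
estimator is always strongly consistent. Away from complete dependence it is $\sqrt n$-asymptotically
normal around $\kappa$, and efficient, under any positive H\"older smoothness in any dimension. Any
prescribed modulus of regularity may replace the H\"older condition. The resulting confidence
intervals are uniformly valid and, under approximate sparsity, allow $\log d\le n^a$ with $a<1/2$.
Conversely, no continuous dependence measure admits a rate of convergence, or pointwise valid
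shrinking confidence intervals, for all copulas with bounded density, although a discontinuous one
does. The price of the construction is that invariance under bijections of $X$ holds only up to the
factor $1+\eps$.
\end{abstract}

\section{Introduction}

Classical rank correlations come with error bars. The sample version of Kendall's tau, for
instance, is asymptotically normal around its population value at rate $\sqrt n$, and no smoothness
is needed \cite{Hoeffding}. Such coefficients do not, however, say to what extent a response $Y$ is
determined by a predictor $X\in\R^d$. For this purpose one uses \emph{(directed) dependence
measures}, i.e., functionals $\kappa$ of the law of $(X,Y)$ such that
\begin{enumerate}[({A}1)]
\item $\kappa(Y|X)\in[0,1]$;
\item $\kappa(Y|X)=0$ if and only if $X$ and $Y$ are independent;
\item $\kappa(Y|X)=1$ if and only if $Y=f(X)$ almost surely for a measurable $f$ (complete
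dependence).
\end{enumerate}
Many are known, see, e.g., \cite{AC,Chatterjee,DSS,SDS,Trutschnig,Wiesel}. Ansari, Langthaler, Fuchs
and Trutschnig \cite{ALFT} obtained a whole family by comparing the conditional distribution
functions $F(y|x)=\PP(Y\le y\mid X=x)$ at $X$ and at an independent copy $\tilde X$:
\begin{equation}\label{eq:Lambda}
\Lambda_\varphi(Y|X)=\alpha^{-1}\int \E\,\varphi\big(F(y|X)-F(y|\tilde X)\big)\de P^Y(y).
\end{equation}
Here $\varphi$ is convex, $\alpha$ is a normalizing constant, and $\varphi(t)=t^2$ gives
Chatterjee's coefficient. They proved that a checkerboard estimator is strongly consistent for every
bivariate copula and conjectured that it is asymptotically normal.

The main obstacle to confidence intervals is bias. The nearest neighbor estimator of Chatterjee's
coefficient is asymptotically normal around its own mean under very weak conditions \cite{LH}. To
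center it at the true value, Azadkia, Chen and Han \cite{ACH} assume two derivatives if $d\le3$, and
use a bias correction and $\lfloor d/2\rfloor+1$ derivatives in general; see \cite{GHL} for the
conditional coefficient and \cite{DH} for efficient estimation. Some condition of this type is
needed: for binary $Y$ the coefficient is a quadratic functional of a regression function, and such
functionals are not $\sqrt n$-estimable below smoothness $d/4$ \cite{Robins}. For more general
measures, Ansari and Wiesel \cite{AW} obtain the rate $n^{-1/3}$ for bivariate laws with Lipschitz
kernels. B\"ucher and Dette \cite{BD} exclude informative intervals for Chatterjee's coefficient that
are uniformly valid over all continuous laws, and leave the pointwise question open. Moreover, the
bootstrap fails for Chatterjee's statistic \cite{LHboot}, and the associated test has low local
power \cite{Bickel,SDH}.

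We ask how much of this is forced by (A1)--(A3), and obtain the following answer.
\begin{itemize}
\item \emph{Any prescribed regularity suffices.} Arbitrarily close to $\Lambda_\varphi$ there is a
continuous dependence measure with an efficient $\sqrt n$-consistent rank estimator and uniformly
valid confidence intervals (Theorems \ref{thm:measure} and \ref{thm:main}). A single measure and a
single estimator cover all H\"older exponents and all dimensions. No densities are assumed, and ties
are allowed.
\item \emph{Some regularity is necessary.} For every continuous dependence measure, every estimator
is arbitrarily slow at some copula with bounded density, and every shrinking confidence interval
fails at some such copula (Theorem \ref{thm:impossible}).
\item \emph{Without continuity none is necessary.} There is a discontinuous dependence measure
whose estimator is $\sqrt n$-asymptotically normal for every law that is not completely dependent
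(Proposition \ref{prop:universal}).
\end{itemize}
The positive results concern new measures. They give information on $\Lambda_\varphi$ itself only up
to $\eps$, and they do not decide whether the checkerboard estimator is asymptotically normal around
its own mean. They are also asymptotic: the constants are large, and we make no claim about small
samples.

The idea is to observe $X$ at finer and finer resolutions and to charge a penalty for each
refinement. The penalties are summable, so complete dependence is still recognized. Their tails
decay more slowly than the remaining gain in information, so for a regular law with noise it
eventually does not pay to refine further. Smoothed targets are a familiar device \cite{BvdL}, but a
fixed amount of smoothing destroys (A3). Giving coarse levels a slight advantage is borrowed from
the construction of norms that depend locally on finitely many coordinates \cite{PWZ}. That (A3) is
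compatible with good power for independence testing was observed by Bickel \cite{Bickel}, and
one-sided inference for lower semicontinuous functionals goes back to Donoho \cite{Donoho}.

Section \ref{sec:setting} introduces the regularity classes and gives examples. Section
\ref{sec:class} constructs the measures. Section \ref{sec:estimation} contains the estimation theory,
including independence testing and conditional dependence. Section \ref{sec:general} treats
inference without any regularity.

Throughout, $P$ is the law of $(X,Y)\in\R^d\times\R$, with marginals $P^X$ and $P^Y$, and $Y$ is
non-degenerate unless stated otherwise. We write $W_i=(X_i,Y_i)$ for an i.i.d.\ sample from $P$,
$P_n$ for the empirical measure, $\cW$ for the $1$-Wasserstein distance on $\R$, and
$\ell=\log(ed)$. Constants $C$ may change from line to line and may depend on the parameters that
define $\kappa$. Unless $d$ is declared fixed, they do not depend on $d$.

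\section{General setting and examples}\label{sec:setting}

Let $\varphi\colon[-1,1]\to\R$ be convex and Lipschitz, with $\varphi(0)=0$ and
$\varphi(t)+\varphi(-t)>0$ for $t\ne0$. The Lipschitz property is automatic if $\varphi$ is convex on
$\R$. Only the even part of $\varphi$ enters \eqref{eq:Lambda}, so we assume that $\varphi$ is even
and $\varphi(1)=1$. Let $L\ge1$ be its Lipschitz constant. Write $\Lambda=\Lambda_\varphi=\Gamma/\alpha$,
where $\Gamma$ is the integral in \eqref{eq:Lambda} and
\[
\alpha=2\int F_Y(1-F_Y)\de P^Y\in(0,1/2].
\]
By \cite[Theorem 3.2 and Proposition 3.4]{ALFT}, $\Lambda$ satisfies (A1)--(A3) and the data
processing inequality: $\Lambda(Y|X')\le\Lambda(Y|X)$ if $Y$ and $X'$ are conditionally independent
given $X$. These results are stated for scalar predictors and extend to $\R^d$ by a Borel
isomorphism. For laws $P,Q$ with $P^X=Q^X$ and $P^Y=Q^Y$ put
\[
D(P,Q)=\iint|F_P(y|x)-F_Q(y|x)|\de P^X(x)\de P^Y(y).
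\]
For bivariate copulas this is the metric $D_1$ of \cite{Trutschnig}. As in \cite{ALFT}, we call a
functional of bivariate copulas \emph{continuous} if it is continuous along weakly conditionally
convergent sequences, i.e., sequences whose conditional distributions converge weakly for almost
every $x$. By dominated convergence, $D$-continuity implies this.

Let $U=(F_{X^1}(X^1),\dots,F_{X^d}(X^d))$. For $S=(s_1,\dots,s_k)\in\{1,\dots,d\}^k$, with
repetitions allowed, let $U_S=(U^{s_1},\dots,U^{s_k})$. We define the \emph{modulus} of $P$ by
\begin{equation}\label{eq:modulus}
\omega_P(k)=\inf_{S,g}\int\E\,\big|F(y|X)-g(U_S,y)\big|\de P^Y(y),
\end{equation}
where $g\colon[0,1]^k\times\R\to[0,1]$ ranges over the measurable functions that are $2^k$-Lipschitz
in the first argument for the norm $\|\cdot\|_1$. Almost surely $X$ is a function of $U$, and bounded
Lipschitz functions are dense in $L^1(P^U\otimes P^Y)$. Hence
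\[
\omega_P(k)\downarrow0\qquad\text{for every }P.
\]
Our regularity assumption only prescribes a speed. For a positive null sequence $\omega$ and
$\eta>0$ let
\[
\cM(\omega,\eta)=\big\{P:\ d\ge1,\ \ \omega_P(k)\le\omega(k)\text{ for all }k,\ \
\alpha(1-\Lambda)\ge\eta\big\}.
\]
Every law that is not completely dependent belongs to such a class. For large $d$, the bound on
$\omega_P$ includes approximate sparsity with unknown relevant coordinates.

\begin{example}[H\"older classes]\label{ex:holder}
Suppose that $F(y|x)=f(x_I,y)$ for a set $I$ of $m$ coordinates, possibly all of them, where
$f\in[0,1]$ and $|f(x,y)-f(x',y)|\le A\|x-x'\|_1^s$ for some $s\in(0,1]$. Suppose also that
$\E|X^l|^b\le A$ for $l\in I$ and some $b>0$. Then $\omega_P(k)\le C2^{-ck}$, where $C,c>0$ depend
only on $m,s,b,A$.

To see this, let $k\ge m$, $R=2^{(k-1)/5}$ and $h=R^{-3}$. The function
$f_R(x,y)=\inf_{x'}\{f(x',y)+R\|x-x'\|_1\}$ is $R$-Lipschitz and within $AR^{-s}$ of $f$. Let $q_l$
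be the quantile function of $X^l$, truncated to $[-R,R]$ and set to $-R$ on $(-\infty,0]$. Its average
$\bar q_l(u)$ over $[u-h,u]$ is $2R/h$-Lipschitz. Realize $X^l$ as the quantile transform of a uniform
variable $V$. Then $U^l\ge V$ and $q_l(U^l)=q_l(V)$, so
$\E|q_l(U^l)-\bar q_l(U^l)|\le\E[q_l(V)-q_l(V-h)]\le2Rh$. Thus $g(u,y)=f_R((\bar q_l(u_l))_{l\in I},y)$ is
$2^k$-Lipschitz, and its error in \eqref{eq:modulus} is at most $AR^{-s}+mAR^{-b}+2m/R$.
\end{example}

\begin{example}[Bivariate copulas]\label{ex:copula}
Let $P$ be a bivariate copula. If each function $F(y|\cdot)$ has total variation at most $A$, moving
averages give $\omega_P(k)\le A2^{-k}$. This covers all stochastically increasing copulas, among them
the Marshall--Olkin family. More generally, $P\mapsto\omega_P(k)$ is $1$-Lipschitz for $D$. By Dini's
theorem, every $D$-compact family of copulas therefore has a common modulus $\omega$.
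\end{example}

\section{A class of penalized dependence measures}\label{sec:class}

\subsection{Dependence at finite resolution}

Let $\theta,\theta_1,\theta_2,\dots$ be i.i.d.\ with a fixed $C^\infty$ density on $\R$ supported in
$[1/2,1]$. These variables are always integrated out. Put
$\varphi_k(t)=\E\,\varphi((|t|-2^{-k}\theta)_+)$; for $\varphi(t)=t^2$ we take $\varphi_k=\varphi$
instead. In both cases $\varphi_k$ is smooth near $[-1,1]$. On $[-1,1]$ it is convex and
$L$-Lipschitz, its first three derivatives are bounded by $C8^k$, and
$0\le\varphi_k\le\varphi\le\varphi_k+L2^{-k}$.

For $k\ge1$, $N=16^k$, $z\in\{0,\dots,N\}^k$ and $u\in[0,1]^k$ let
\[
h_z(u)=\prod_{l=1}^k\Big\{\Big(1-\frac1N\Big)\binom N{z_l}u_l^{z_l}(1-u_l)^{N-z_l}
+\frac1{N(N+1)}\Big\}.
\]
Given $S$, let $Z$ satisfy $\PP(Z=z\mid X,Y)=h_z(U_S)$. Thus $Z_l$ is the rank of $X^{s_l}$ among $N$
fresh copies, replaced by uniform noise with probability $1/N$. With
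$m_z=\E h_z(U_S)$ and $A_z(y)=\E[h_z(U_S)\1_{\{Y\le y\}}]$ define
\begin{equation}\label{eq:GammakS}
\Gamma_{k,S}=\int\sum_{z,z'}m_zm_{z'}\,
\varphi_k\Big(\frac{A_z(y)}{m_z}-\frac{A_{z'}(y)}{m_{z'}}\Big)\de P^Y(y),
\qquad \Lambda_{k,S}=\frac{\Gamma_{k,S}}{\alpha+2^{-k}}.
\end{equation}
The \emph{dependence at resolution $k$} is a smoothed maximum over the $d^k$ tuples $S$:
\begin{equation}\label{eq:Lambdak}
\Lambda_k=\beta_k^{-1}\log\Big(d^{-k}\sum_Se^{\beta_k\Lambda_{k,S}}\Big),\qquad\beta_k=k2^k\ell.
\end{equation}
These formulas apply to every probability measure on $\R^{d+1}$. For degenerate $Y$ they give $0$.

\begin{lemma}\label{lem:levels}
\begin{enumerate}[(i)]
\item $0\le\Lambda_k\le\min\{\Lambda,1-2^{-k}\}$.
\item $\Lambda-\Lambda_k\le7L\,\alpha^{-1}(\omega_P(k)+k2^{-k})$. In particular $\Lambda_k\to\Lambda$ for
every $P$.
\item For fixed $P^X$ and $P^Y$, the functional $\Lambda_k$ is convex and $(2L/\alpha)$-Lipschitz for
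$D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $A_Z(y)/m_Z=\E[F(y|X)\mid Z]$. Jensen's inequality and $\varphi_k\le\varphi$ give
$0\le\Gamma_{k,S}\le\Gamma\le\alpha$. Since $\alpha+2^{-k}\le1$, the bounds hold for each
$\Lambda_{k,S}$, hence for $\Lambda_k$.

(ii) Note that $\E\|U_S-Z/N\|_1\le k(\frac1{2\sqrt N}+\frac1N)\le k4^{-k}$. Conditional expectation is
an $L^1$-contraction, so for every $g$ admitted in \eqref{eq:modulus},
\[
\E\big|F(y|X)-\E[F(y|X)\mid Z]\big|\le2\,\E|F(y|X)-g(Z/N,y)|\le2\,\E|F(y|X)-g(U_S,y)|+2k2^{-k}.
\]
Consequently $\Gamma-\max_S\Gamma_{k,S}\le L2^{-k}+4L(\omega_P(k)+k2^{-k})$. Combine this with
$\alpha(\Lambda-\Lambda_{k,S})\le\Gamma-\Gamma_{k,S}+2^{-k}$ and
$\max_S\Lambda_{k,S}-\Lambda_k\le k\log(d)/\beta_k\le2^{-k}$.

(iii) The marginals determine $\alpha$ and $m_z$, and $A_z(y)$ is affine in $P$. Hence
$\Gamma_{k,S}$ is convex, and it is $2L$-Lipschitz by the contraction property. The right-hand side
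of \eqref{eq:Lambdak} is increasing, convex and $1$-Lipschitz for the maximum norm in
$(\Lambda_{k,S})_S$.
\end{proof}

\subsection{The class $\kappa$ and its properties}

Fix $\eps>0$ and a sequence $\tau_k\downarrow0$ with
\begin{equation}\label{eq:tau}
\tau_1=\log(1+\eps),\qquad\inf_kk^2(\tau_k-\tau_{k+1})>0.
\end{equation}
In particular $\inf_kk\tau_k>0$. The measure built from $\tau$ will handle all moduli with
$\omega(k)=o(\tau_k)$ at once. The choice $\tau_k=\tau_1/k$ covers all of Example \ref{ex:holder} and the
bounded variation case of Example \ref{ex:copula}. Given \emph{any} null sequence $\omega$, one may
take $\tau_k$ proportional to $1/k+\sup_{l\ge k}\sqrt{\omega(l)}$.

Let $H(j)=\max\{k:\tau_k\ge\tau_j/2\}$ and let $(\pi_j)_{j\ge1}$ be the probability vector
proportional to $e^{-H(j)^3}$. The function $H$ is nondecreasing and $H(j)\ge j$. Hence for every
$c\ge0$ there is $C_c$ such that
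\begin{equation}\label{eq:tail}
\sum_{j:\,H(j)>K}\pi_je^{cH(j)^2}\le C_c\,e^{-K^3/2},\qquad K\ge0.
\end{equation}
The penalty for passing from resolution $l$ to $l+1$ is $T_l=\theta_l(\tau_l-\tau_{l+1})$. For
$j\le K\le\infty$ define
\begin{equation}\label{eq:kappa}
\kappa_{j,K}=1-\E\inf_{j\le k\le K}e^{T_j+\dots+T_{k-1}}(1-\Lambda_k),\qquad
\kappa_K=\sum_{j\le K}\pi_j\kappa_{j,K},\qquad\kappa=\kappa_\infty,
\end{equation}
where $j$ and $k$ are finite and empty sums are $0$. So we start at a random resolution and move to
the finer one with the smallest penalized residual. By Lemma \ref{lem:levels}(i),
\begin{equation}\label{eq:order}
0\le\Lambda_j\le\kappa_{j,K}\le\Lambda\qquad\text{and}\qquad\kappa_K\uparrow\kappa.
\end{equation}

\begin{theorem}[Penalized measures of directed dependence]\label{thm:measure}
\begin{enumerate}[(i)]
\item For every $P$ we have $1-\Lambda\le1-\kappa\le(1+\eps)(1-\Lambda)$, and $\kappa$ satisfies
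(A1)--(A3).
\item $\kappa$ is invariant under strictly increasing transformations of $X^1,\dots,X^d,Y$ and under
permutations of $X^1,\dots,X^d$.
\item For fixed $P^X$ and $P^Y$, $\kappa$ is convex and $(2L(1+\eps)/\alpha)$-Lipschitz for $D$. In
particular it is continuous.
\item Replacing a coordinate of $X$ by a constant does not increase $\kappa$. If $Y$ and $X'$ are
conditionally independent given $X$, then $1-\kappa(Y|X)\le(1+\eps)(1-\kappa(Y|X'))$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) All factors $e^{T_j+\dots+T_{k-1}}$ lie in $[1,1+\eps]$, and $\Lambda\ge\Lambda_k\to\Lambda$. This gives
the two inequalities, and with them (A3). By \eqref{eq:order},
$\sum_j\pi_j\Lambda_j\le\kappa\le\Lambda$. This gives (A1), and also (A2), because $\Lambda>0$ implies
$\Lambda_j>0$ for some $j$.

(ii) Each $\Lambda_k$ has these invariances.

(iii) As a function of the sequence $(\Lambda_k)$, $\kappa$ is increasing, convex and
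$(1+\eps)$-Lipschitz for the supremum norm. Apply Lemma \ref{lem:levels}(iii).

(iv) A constant coordinate turns the corresponding entries of $Z$ into independent noise. By
Jensen's inequality no $\Gamma_{k,S}$ increases. The last assertion follows from (i) and the data
processing inequality for $\Lambda$.
\end{proof}

The next lemma is what removes the bias. A slow approach of $\Lambda_K$ to $\Lambda$ is converted into
an extremely fast approach of $\kappa_K$ to $\kappa$.

\begin{lemma}\label{lem:finite}
Let $H(k_0)\le K<\infty$, and suppose that $\Lambda<1$ and
\begin{equation}\label{eq:star}
\Lambda-\Lambda_k\le(1-\Lambda)\,\tau_k/4\qquad\text{for }k_0\le k\le K.
\end{equation}
Then $\kappa_{j,\infty}=\kappa_{j,K}=\kappa_{j,H(j\vee k_0)}$ for every $j$ with $H(j)\le K$. Consequently
$0\le\kappa-\kappa_K\le Ce^{-K^3/2}$.
\end{lemma}

\begin{proof}
Put $i=j\vee k_0$, so that $i\le H(i)\le K$. For every $k>H(i)$,
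\[
T_i+\dots+T_{k-1}\ge\frac{\tau_i-\tau_k}2>\frac{\tau_i}4\ge\frac{\Lambda-\Lambda_i}{1-\Lambda}
\ge\log\frac{1-\Lambda_i}{1-\Lambda}\ge\log\frac{1-\Lambda_i}{1-\Lambda_k}.
\]
So the $k$th term in the infimum in \eqref{eq:kappa} exceeds the $i$th. The last assertion follows
from \eqref{eq:tail} and \eqref{eq:order}.
\end{proof}

\section{Estimating the measures}\label{sec:estimation}

For $n\ge2$ we use the plug-in estimator
\[
\hat\kappa_n=\kappa_{K(n)}(P_n),\qquad K(n)=\lceil(\log n)^{2/5}\rceil.
\]
It depends on the data only through the coordinatewise ranks and needs no knowledge of $\omega_P$.
With $K=K(n)$ we have $e^{CK^2}=n^{o(1)}$, while $e^{-K^3/2}$ decays faster than every power of $n$.

\subsection{Smooth functionals}

Let $G$ be a bounded functional on the probability measures on $\R^{d+1}$. A \emph{derivative} of
$G$ is a bounded measurable function $G'(Q,w)$ such that, along every segment $Q_t=(1-t)Q_0+tQ_1$,
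\[
\frac{\mathrm d}{\mathrm dt}G(Q_t)=\int G'(Q_t,w)\de(Q_1-Q_0)(w),\qquad0\le t\le1.
\]
Higher derivatives are obtained by differentiating in $Q$ with the other arguments fixed. We always
use the versions produced by the chain rule and by the rule
\begin{equation}\label{eq:rule}
G(Q)=\int g(Q,v)\de Q(v)\quad\Longrightarrow\quad G'(Q,w)=g(Q,w)+\int g'(Q,v,w)\de Q(v),
\end{equation}
which follows by dominated differentiation. The \emph{influence function} of $G$ at $Q$ is
$G'(Q,\cdot)-\int G'(Q,w)\de Q(w)$, and $V_G(Q)$ denotes its variance under $Q$. The following lemma
is a quantitative form of the martingale argument of Jourdain and Tse \cite{JT}.

\begin{lemma}\label{lem:expansion}
Suppose that the $r$th derivative of $G$ is bounded by $B\ell^{r-1}$ for $r=1,2,3$, and that
$\ell\le\sqrt n$. Let $P$ be any probability measure and $\psi$ the influence function at $P$.
\begin{enumerate}[(i)]
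\item $G(P_n)-G(P)$ is within $2B\ell/n$ of a sum of $n$ martingale differences bounded by $2B/n$.
\item $\Delta_n=\sqrt n(G(P_n)-G(P))$ satisfies
$\|\Delta_n-n^{-1/2}\sum_i\psi(W_i)\|_{L^2}\le5B\ell/\sqrt n$, and its law is within
$\cW$-distance $7B\ell/\sqrt n$ of $\cN(0,V_G(P))$.
\item $\|V_G(P_n)-V_G(P)\|_{L^2}\le CB^2\ell/\sqrt n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The probability measures $Q_i=P+n^{-1}\sum_{l\le i}(\delta_{W_l}-P)$ lead from $Q_0=P$ to $Q_n=P_n$ in
steps of total variation norm at most $2/n$. If a functional $J$ has first and second derivatives
bounded by $b_1$ and $b_2$, Taylor's formula along each step gives
\begin{equation}\label{eq:martingale}
\Big|J(Q_i)-J(P)-\frac1n\sum_{l\le i}\int J'(Q_{l-1},w)\de(\delta_{W_l}-P)(w)\Big|\le\frac{2b_2}n.
\end{equation}
The integrals are martingale differences with variance at most $b_1^2$. Therefore
\begin{equation}\label{eq:L2}
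\|J(Q_i)-J(P)\|_{L^2}\le b_1/\sqrt n+2b_2/n,\qquad i\le n.
\end{equation}
Assertion (i) is \eqref{eq:martingale} for $J=G$. For fixed $w$, \eqref{eq:L2} with $J=G'(\cdot,w)$
gives $\|G'(Q_{l-1},w)-G'(P,w)\|_{L^2}\le3B\ell/\sqrt n$. Now $W_l$ is independent of $Q_{l-1}$, and
martingale differences are orthogonal. So replacing $G'(Q_{l-1},\cdot)$ by $G'(P,\cdot)$ in
\eqref{eq:martingale} costs at most $3B\ell/n$ in $L^2$. This proves the first part of (ii). The
second follows from the mean central limit theorem \cite{Goldstein}: the law of
$n^{-1/2}\sum_i\psi(W_i)$ is within $\cW$-distance $\E|\psi|^3/(\sqrt n\,\E\psi^2)\le2B/\sqrt n$ of
$\cN(0,\E\psi^2)$, the case $\E\psi^2=0$ being trivial. Finally, by \eqref{eq:rule} the first two
derivatives of $V_G$ are bounded by $CB^2\ell$ and $CB^2\ell^2$, so (iii) is \eqref{eq:L2} for $J=V_G$.
\end{proof}

\begin{lemma}\label{lem:smooth}
For $r=1,2,3$ and $j\le k<\infty$, the $r$th derivatives of $\Lambda_{k,S}$, $\Lambda_k$, $\kappa_{j,k}$ and
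$\kappa_k$ are bounded by $e^{Ck^2}\ell^{r-1}$.
\end{lemma}

\begin{proof}
Call a quantity \emph{moderate} if it and its derivatives up to order three are bounded by
$e^{Ck^2}$. Rule \eqref{eq:rule} preserves this property. By the chain rule, so does composition
with a moderate function of at most $e^{Ck^2}$ real arguments. We use a fixed number of such steps.

For fixed $x$, the marginal distribution functions at $x$ are linear in $Q$, hence moderate, and so
is $\alpha$. The $r$th derivative of each factor of $h_z$ is at most $(2N)^r$. Hence $h_z(U_S)$, $m_z$
and $A_z(y)$ are moderate, uniformly in $x$ and $y$. There are $(N+1)^k$ values of $z$, and
$m_z\ge(2N^2)^{-k}$. So the integrand in \eqref{eq:GammakS}, then $\Gamma_{k,S}$, and then
$\Lambda_{k,S}$ are moderate.

Regard \eqref{eq:Lambdak} as a function of $(\Lambda_{k,S})_S$. Its gradient is a probability vector
$(p_S)$ with $\partial_{S'}p_S=\beta_kp_S(\1_{\{S=S'\}}-p_{S'})$. Thus the absolute values of its partial
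derivatives of order $r\le3$ sum to at most $6\beta_k^{r-1}$. The chain rule gives the bound for
$\Lambda_k$.

Finally, write $\kappa_{j,k}=g_{j,k}(\Lambda_j,\dots,\Lambda_k)$. With
$x_l=\log\frac{1-a_{l+1}}{1-a_l}$,
\[
1-g_{j,k}(a)=(1-a_j)\,\E\,\Psi(x_j+T_j,\dots,x_{k-1}+T_{k-1}),\qquad
\Psi(v)=\min_{j\le i\le k}e^{v_j+\dots+v_{i-1}}\in(0,1].
\]
The expectation is a convolution of $\Psi$ with a smooth product density. By \eqref{eq:tau}, its
partial derivatives in $x$ up to order three are at most $Ck^6$. So $g_{j,k}$ is smooth where all
$a_l<1$, and moderate where all $a_l\in[0,1-2^{-k}]$. Lemma \ref{lem:levels}(i) and the chain rule give
the bound for $\kappa_{j,k}$, and summation gives it for $\kappa_k$.
\end{proof}

\subsection{Asymptotic normality and confidence intervals}

Let $\hat\sigma_n^2=V_{\kappa_{K(n)}}(P_n)$. Fix $\gamma\in(0,1/2)$, let $z_\gamma$ be the upper
$\gamma$-quantile of $\cN(0,1)$, and put
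\[
\hat\kappa_n^\pm=\hat\kappa_n\pm z_\gamma\,\frac{\hat\sigma_n+1/\log n}{\sqrt n}.
\]
The term $1/\log n$ protects against a vanishing variance. We can now state the main result.

\begin{theorem}[Inference at the parametric rate]\label{thm:main}
Let $0<a<1/2$. Without any regularity assumption:
\begin{enumerate}[(i)]
\item $\hat\kappa_n\to\kappa(P)$ almost surely, for every $P$.
\item $\PP(\kappa(P)<\hat\kappa_n^-)\le\gamma+o(1)$, uniformly over all $P$ with $\log d\le n^a$.
\end{enumerate}
Now let $\omega(k)=o(\tau_k)$ and $\eta,\delta>0$. There is a constant $C=C(\omega,\eta,\delta)$ such that the
following holds for all $P\in\cM(\omega,\eta)$.
\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item There is a function $\psi_P$ with $|\psi_P|\le C$, mean $0$ and variance $\sigma_P^2$ under $P$ such
that, whenever $\log(ed)\le\sqrt n$, each of
\[
\Big\|\sqrt n(\hat\kappa_n-\kappa)-\frac1{\sqrt n}\sum_{i=1}^n\psi_P(W_i)\Big\|_{L^2},\qquad
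\cW\Big(\mathrm{Law}\big(\sqrt n(\hat\kappa_n-\kappa)\big),\cN(0,\sigma_P^2)\Big),\qquad
\|\hat\sigma_n^2-\sigma_P^2\|_{L^2}
\]
is at most $Cn^{\delta-1/2}\log(ed)$.
\item $\PP(\hat\kappa_n^-\le\kappa(P)\le\hat\kappa_n^+)\ge1-2\gamma-o(1)$, and the interval has length
$O_\PP(n^{-1/2})$, uniformly over $P\in\cM(\omega,\eta)$ with $\log d\le n^a$.
\item $\kappa(Q)-\kappa(P)=\int\psi_P\de(Q-P)+o(\|Q-P\|_{TV})$ as $Q\to P$ in total variation, with no
restriction on $Q$. Hence $\hat\kappa_n$ is regular and efficient at $P$ in the model of all
distributions on $\R^{d+1}$.
\item If $X$ and $Y$ are dependent and $P^X\otimes P^Y\ll P$, then $\sigma_P>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $K=K(n)$.

(i) Lemmas \ref{lem:expansion}(i) and \ref{lem:smooth} and Azuma's inequality give
$\PP(|\Lambda_k(P_n)-\Lambda_k(P)|>n^{-1/4})\le2\exp(-n^{1/2-o(1)})$, uniformly in $k\le K$. By the
Borel--Cantelli lemma,
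\begin{equation}\label{eq:as}
\max_{k\le K}|\Lambda_k(P_n)-\Lambda_k(P)|\le n^{-1/4}\quad\text{for all large $n$, almost surely.}
\end{equation}
Then $|\hat\kappa_n-\kappa_K(P)|\le(1+\eps)n^{-1/4}$, and $\kappa_K(P)\to\kappa(P)$ by \eqref{eq:order}.

(ii) Let $\psi_K$ be the influence function of $\kappa_K$ at $P$, $\sigma_K^2$ its variance, and
$\Delta_n=\sqrt n(\hat\kappa_n-\kappa_K(P))$. By the two lemmas, for every $\delta>0$ and every $P$ with
$\ell\le\sqrt n$,
\begin{equation}\label{eq:uniform}
\Big\|\Delta_n-\frac1{\sqrt n}\sum_i\psi_K(W_i)\Big\|_{L^2}
+\cW\big(\mathrm{Law}(\Delta_n),\cN(0,\sigma_K^2)\big)+\|\hat\sigma_n^2-\sigma_K^2\|_{L^2}
\le C_\delta\,n^{\delta-1/2}\ell.
\end{equation}
For $\log d\le n^a$ and small $\delta$, the right-hand side is $O(n^{-c})$ with $c>0$. So
$\hat\sigma_n\ge\sigma_K-1/(2\log n)$ with probability $1-o(1)$. Since $\kappa_K\le\kappa$,
\[
\PP(\kappa<\hat\kappa_n^-)\le\PP\Big(\Delta_n>z_\gamma\sigma_K+\frac{z_\gamma}{2\log n}\Big)+o(1)
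\le\gamma+O(n^{-c}\log n)+o(1).
\]
The last step couples $\Delta_n$ optimally with $\cN(0,\sigma_K^2)$ and uses Markov's inequality.

(iii) By Lemma \ref{lem:levels}(ii) there is $k_0=k_0(\omega,\eta)$ such that every
$P\in\cM(\omega,\eta)$ satisfies
\begin{equation}\label{eq:margin}
\frac{\Lambda-\Lambda_k}{1-\Lambda}\le\frac{7L}\eta\big(\omega(k)+k2^{-k}\big)\le\frac{\tau_k}8,\qquad k\ge k_0.
\end{equation}
We may assume $K\ge H(k_0)$, since the finitely many other $n$ are absorbed in $C$. Let $\psi_{j,k}$ be
the influence function of $\kappa_{j,k}$ at $P$ and set
\[
\psi_P=\sum_j\pi_j\,\psi_{j,H(j\vee k_0)}.
\]
The bound of Lemma \ref{lem:smooth} for $r=1$ does not involve $d$, so \eqref{eq:tail} gives
$|\psi_P|\le C$. Let $H(j)\le K$. The smooth functions $g_{j,K}\ge g_{j,H(j\vee k_0)}$ agree at the point
$(\Lambda_k(P))_k$ by Lemma \ref{lem:finite}. Hence their gradients agree there, and
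$\psi_{j,K}=\psi_{j,H(j\vee k_0)}$. For $H(j)>K$, the $j$th terms of $\psi_P$ and $\psi_K$ are at most
$2\pi_je^{CH(j)^2}$. Together with \eqref{eq:tail} and Lemma \ref{lem:finite} this gives
\begin{equation}\label{eq:bias}
|\kappa(P)-\kappa_K(P)|+\sup|\psi_P-\psi_K|\le Ce^{-K^3/2}\le C/n.
\end{equation}
Insert this into \eqref{eq:uniform}.

(iv) By (iii), the argument for (ii) now applies to both tails, and $\sigma_P\le C$.

(v) Let $s=\|Q-P\|_{TV}\to0$, $n=\lceil s^{-2}\rceil$ and $K=K(n)$. Replacing the three integrating
measures in $\Gamma(Q)$ by those of $P$ costs at most $3s$. Moreover
$\int\sup_y|F_P(y|x)-F_Q(y|x)|\de P^X(x)\le2s$, and $\alpha(Q)=\alpha(P)+O(s)$. Therefore
$\Lambda(Q)=\Lambda(P)+O(s)$. By Lemma \ref{lem:smooth},
$\max_{k\le K}|\Lambda_k(Q)-\Lambda_k(P)|\le e^{CK^2}s=o(\tau_K)$. In view of \eqref{eq:margin}, $Q$ satisfies
\eqref{eq:star} for small $s$, so $\kappa(Q)-\kappa_K(Q)=O(s^2)$. Taylor's formula gives
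\[
\Big|\kappa_K(Q)-\kappa_K(P)-\int\psi_K\de(Q-P)\Big|\le e^{CK^2}\ell s^2=o(s),
\]
and \eqref{eq:bias} completes the expansion. Applied to $\mathrm dQ=(1+tg)\de P$ with bounded centered
$g$, it shows that $\psi_P$ is the efficient influence function. An estimator that is asymptotically
linear in this function is regular and efficient \cite[Lemma 25.23]{vdV}.

(vi) Convexity and (A2) give $\kappa((1-t)P+tP^X\otimes P^Y)\le(1-t)\kappa(P)$. By (v),
$\int\psi_P\de(P^X\otimes P^Y)\le-\kappa(P)<0$. So $\psi_P$ does not vanish $P$-almost surely.
\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item The ordinary bootstrap is valid. Indeed, \eqref{eq:uniform} holds for every probability
measure, so it holds with $P_n$ in place of $P$. The bootstrap law of
$\sqrt n(\hat\kappa_n^*-\hat\kappa_n)$ is thus within $\cW$-distance $C_\delta n^{\delta-1/2}\ell$ of
$\cN(0,\hat\sigma_n^2)$.
\item There is no conflict with lower bounds for estimating $\Lambda$. These imply that the constant
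in (iii) must in general grow as $\eps\to0$.
\item Evaluating $\Lambda_1(P_n),\dots,\Lambda_K(P_n)$ takes $d^Kn^{1+o(1)}$ operations, which is
$n^{1+o(1)}$ for fixed $d$. For growing $d$ we do not claim a polynomial-time algorithm.
\end{enumerate}
\end{remark}

The same statistic detects dependence at the parametric rate.

\begin{proposition}[Testing independence]
Let $\varphi(t)=t^2$ and let $d$ be fixed. There is $c$ such that the test rejecting for
$n\hat\kappa_n>c$ has asymptotic level at most $\gamma$, uniformly over all laws with independent $X$ and
$Y$. If $Q\ne Q^X\otimes Q^Y$, $s_n\in[0,1]$ and $\sqrt n\,s_n\to\infty$, its power under
$P^{(n)}=(1-s_n)Q^X\otimes Q^Y+s_nQ$ tends to $1$.
\end{proposition}

\begin{proof}
Under independence $\Lambda_k(P)=0$, so $\E\Lambda_k(P_n)\le e^{Ck^2}/n$ by Lemmas \ref{lem:expansion}(i)
and \ref{lem:smooth}. With probability $1-o(1)$, all $\Lambda_k(P_n)$ with $k\le K$ are then below
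$n^{-1/2}$. Since $T_j\ge1/(CK^2)$ for $j\le K$, each infimum in \eqref{eq:kappa} is then attained at
$k=j$ for large $n$. So $\hat\kappa_n$ equals $\sum_{j\le K}\pi_j\Lambda_j(P_n)$, which has mean at most $C/n$ by
\eqref{eq:tail}. Take $c=C/\gamma$.

For the power, choose $k,S$ such that $G=\Lambda_{k,S}$ satisfies $G(Q)>0$. Once $K\ge k$, we have
$\hat\kappa_n\ge\pi_kd^{-k}G(P_n)$ by \eqref{eq:order} and Jensen's inequality. Also
$G(P^{(n)})=s_n^2G(Q)$. As $\varphi(0)=\varphi'(0)=0$, the derivative $G'$ vanishes at $Q^X\otimes Q^Y$, so
$|G'(P^{(n)},\cdot)|=O(s_n)$. Lemma \ref{lem:expansion}(ii) gives
$nG(P_n)=ns_n^2G(Q)+O_\PP(\sqrt n\,s_n+1)\to\infty$.
\end{proof}

\subsection{Conditional dependence}

Let $d$ be fixed, $\varphi(t)=t^2$ and $X=(X',X'')$. Write $\Lambda'$, $\Lambda_k'$ and $\omega_P'$ for the
quantities computed from $(X',Y)$, and assume $\Lambda'<1$. Up to replacing $Y$ by $-Y$,
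$\Theta=(\Lambda-\Lambda')/(1-\Lambda')$ is the coefficient of Azadkia and Chatterjee. By
\cite[Theorem 2.1]{AC}, it is $0$ exactly if $Y$ and $X''$ are conditionally independent given $X'$,
and $1$ exactly if $Y$ is a function of $X$.

The finite-resolution versions of $\Theta$ need not lie below it, so we use a two-sided form of the
construction. Put
\[
x_k=\tfrac12\log\big((\Lambda_k-\Lambda_k')^2+4^{-k}\big)-\log(1-\Lambda_k),\qquad\text{so that}\quad
x_k\to x:=\log\frac\Theta{1-\Theta}\in[-\infty,\infty].
\]
Let $J_k$ be the closed interval with center $x_k+2^{-k}\theta_k$ and radius $\tau_1-\tau_k$. Set $y_0=0$
and let $y_k$ be the point of $J_k$ nearest to $y_{k-1}$. Define
$\Theta^*_K=\E(1+e^{-y_K})^{-1}$ and $\Theta^*=\lim_K\Theta^*_K$.

\begin{theorem}[A measure of conditional dependence]
The limit $\Theta^*$ exists, and its odds differ from those of $\Theta$ by a factor of at most $1+\eps$.
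In particular it takes the values $0$ and $1$ exactly when $\Theta$ does. It is $D$-continuous, and
$\Theta^*_{K(n)}(P_n)\to\Theta^*(P)$ almost surely. If $0<\Theta<1$ and
$\omega_P(k)+\omega_P'(k)=o(\tau_k)$, then $\sqrt n(\Theta^*_{K(n)}(P_n)-\Theta^*(P))$ converges in law to a
centered, possibly degenerate, normal distribution. The plug-in estimator of its variance is
consistent.
\end{theorem}

\begin{proof}
If $x=\pm\infty$, then $y_k\to x$. Otherwise $J_k$ eventually contains $x$, so $y_k$ eventually moves
monotonically towards $x$. Its limit is within $\tau_1=\log(1+\eps)$ of $x$. This proves existence and
the bound on the odds.

By induction, $y_K$ is $1$-Lipschitz in $(x_1,\dots,x_K)$ for the maximum norm. Also $x_k$ is
$C2^k$-Lipschitz in $(\Lambda_k,\Lambda_k')$, so \eqref{eq:as} gives strong consistency. If
$0<\Theta(P)<1$, the functionals $x_k$ are $D$-equicontinuous at $P$ by Lemma \ref{lem:levels}, which
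gives continuity. If $\Theta(P)\in\{0,1\}$, continuity follows from that of $\Theta$ and the bound on the
odds.

Under the last assumptions, Lemma \ref{lem:levels}(ii) provides $k_0$ with $\tau_{k_0}\le\tau_1/2$ and
$|x_k-x|+2^{-k}\le\tau_k/4$ for $k\ge k_0$. For such $k$, the interval $J_k$ contains all points within
$\tau_1-\frac54\tau_k>0$ of $x$. Hence $|y_k-x|\le|y_{k_0}-x|\le\tau_1-\frac34\tau_{k_0}$. For
$k>H_0:=H(k_0)$, the point $y_{k-1}$ therefore lies in $J_k$, at distance at least $\tau_{k_0}/8$ from its
endpoints. So $y_K=y_{H_0}$ for $K\ge H_0$, and this persists if $x_1,\dots,x_K$ are changed by less
than $\tau_{k_0}/16$. It follows that $\Theta^*(P)=\Theta^*_{H_0}(P)$. By \eqref{eq:as}, the estimator and
its plug-in variance eventually coincide with those for the fixed functional $\Theta^*_{H_0}$. The
latter is smooth in $(x_1,\dots,x_{H_0})$, being a convolution of a bounded function with a smooth
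density. Lemmas \ref{lem:expansion} and \ref{lem:smooth} finish the proof.
\end{proof}

\section{Inference in full generality}\label{sec:general}

For every modulus, Theorem \ref{thm:main} provides a suitable continuous measure. We now show that
the quantifiers cannot be exchanged, even for $d=1$. Arbitrarily slow rates are known for particular
functionals such as the Bayes error \cite{ADG}, and topological arguments are a classical tool for
questions of this kind \cite{DP}. The difficulty here is that the functional is arbitrary and that
the failure has to occur away from complete dependence.

We use Stegall's variational principle \cite{Stegall} in the following form. If $\cK$ is a nonempty
closed bounded convex subset of a Hilbert space and $g\colon\cK\to\R$ is norm continuous and bounded
below, then there are linear functionals $\lambda$ of arbitrarily small norm such that $g+\lambda$
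attains its minimum on $\cK$.

\begin{lemma}\label{lem:stegall}
Let $\cK\subset L^2[0,1]$ be closed and convex with diameter at most $1$, and let $\rho$ metrize its weak
topology. Let $g\colon\cK\to\R$ be bounded and norm continuous. For all $y\in\cK$ and $\delta>0$ there is
$q\in\cK$ with $\rho(q,y)\le\delta$ and $g(q)\le g(y)+\delta$ at which $g$ is weakly lower semicontinuous.
\end{lemma}

\begin{proof}
Let $M=(\sup g-\inf g+\delta)/\delta$, and let $q$ minimize $g+M\rho(\cdot,y)+\lambda$, where
$\|\lambda\|\le\delta$. Then $g(q)+M\rho(q,y)\le g(y)+\delta$, which gives both inequalities. Moreover
$g(p)\ge g(q)-M\rho(p,q)-\lambda(p-q)$ for all $p\in\cK$, which gives the semicontinuity.
\end{proof}

\begin{theorem}[No inference without regularity]\label{thm:impossible}
Let $\kappa$ be any continuous functional of bivariate copulas satisfying (A1)--(A3). Let $I_n$ be
closed intervals computed from the first $n$ observations, whose lengths tend to $0$ in probability
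under every copula with bounded density. Then there is a copula $P$ with bounded density and
$0<\kappa(P)<1$ such that
\[
\liminf_{n\to\infty}\PP_P\big(\kappa(P)\in I_n\big)=0.
\]
In particular, for every estimator $\tilde\kappa_n$ and every positive sequence $a_n\to0$ there is such a
copula with $\limsup_n\PP_P(|\tilde\kappa_n-\kappa(P)|>a_n)=1$.
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to one binary digit of $Y$.} Let $j\ge0$ and let
$f\colon[0,1]\to\{0,\dots,2^j-1\}$ take each value on a set of measure $2^{-j}$. Put
\[
\cK_f=\Big\{p\in L^2[0,1]:\ 0\le p\le1,\ \int_{\{f=i\}}p=2^{-j-1}\text{ for all }i\Big\}.
\]
For $p\in\cK_f$ let $P_{f,p}$ be the law of $(X,2^{-j-1}(2f(X)+B+V))$. Here $X$ is uniform, $B$ given $X$
is Bernoulli with parameter $p(X)$, and $V$ is uniform and independent of $(X,B)$. This is a copula
whose density is affine in $p$ and bounded by $2^{j+1}$. If $p$ is \emph{binary}, i.e.,
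$\{0,1\}$-valued, then $P_{f,p}=P_{2f+p,1/2}$, where $2f+p$ belongs to level $j+1$.

We claim that for some $j$ and $f$,
\begin{equation}\label{eq:gap}
c:=\inf\{\kappa(P_{f,p}):\ p\in\cK_f\text{ binary}\}>\kappa(P_{f,1/2}).
\end{equation}
Suppose not. Start with $f_0=0$, for which $P_{f_0,1/2}$ is the independence copula. Recursively
choose $f_{j+1}=2f_j+p_j$, with $p_j$ binary, such that
$\kappa(P_{f_{j+1},1/2})\le\kappa(P_{f_j,1/2})+2^{-j-2}$. The functions $2^{-j}f_j$ converge uniformly, so
$P_{f_j,1/2}$ converges weakly conditionally to a completely dependent copula. By continuity,
$\kappa\le1/2$ at this copula, contrary to (A3).

Fix $f$ satisfying \eqref{eq:gap}, and write $\cK=\cK_f$, $\kappa(p)=\kappa(P_{f,p})$ and $\PP_p$ for sampling
from $P_{f,p}$. Passing to almost everywhere convergent subsequences shows that $\kappa$ is norm
continuous on $\cK$. Let $\cS$ be the set of $p\in\cK$ such that $\kappa(p)<c$ and, for some $\mu>0$, the
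function $\kappa-\mu\|\cdot\|^2$ is weakly lower semicontinuous at $p$. Lemma \ref{lem:stegall}, with
$y=1/2$ and small $\mu$ and $\delta$, shows that $\cS\ne\emptyset$.

\emph{Step 2: for all $p\in\cS$ and $\delta>0$ there are $q_i\in\cS$ with}
\begin{equation}\label{eq:jump}
q_i\to p\text{ weakly},\qquad\|q_i-p\|<\delta,\qquad\lim_i\kappa(q_i)\in(\kappa(p),\kappa(p)+\delta).
\end{equation}
Let $\mu$ be as in the definition of $\cS$, and choose $\vartheta>0$ with
$2\vartheta<\min\{\delta,\mu\delta^2,c-\kappa(p)\}$. Since $\kappa(p)<c$, the function $p$ is not binary. So it
is bounded away from $0$ and $1$ on a set $A$ of positive measure within one level set of $f$. Let
$e_1,e_2,\dots$ be orthogonal functions with integral $0$ that equal $\pm1$ on $A$ and $0$ elsewhere.
For small $s>0$, all $y_i=p+se_i$ lie in $\cK$ and satisfy $\kappa(y_i)\le\kappa(p)+\vartheta$. Moreover
$y_i\to p$ weakly and $\|y_i\|^2\to\|p\|^2+t$, where $t=s^2\|e_1\|^2>0$.

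Apply Lemma \ref{lem:stegall} to $g=\kappa-\frac\mu2\|\cdot\|^2$ and $y_i$ to obtain $q_i$. We take the
tolerance at most $1/i$ and so small that $\|q_i\|^2\ge\|y_i\|^2-1/i$. This is possible because the
norm is weakly lower semicontinuous. Then $q_i\to p$ weakly, and along a subsequence
\[
\kappa(q_i)\to\kappa(p)+a,\qquad\|q_i\|^2\to\|p\|^2+b,\qquad\|q_i-p\|^2\to b\ge t.
\]
Semicontinuity at $p$ gives $a\ge\mu b$. The inequality $g(q_i)\le g(y_i)+1/i$ gives
$a-\mu b/2\le\vartheta$. Together,
\[
0<\mu t\le\mu b\le a\le2\vartheta.
\]
So for large $i$ we have $q_i\in\cS$, with $\mu/2$ in place of $\mu$, and \eqref{eq:jump} holds.

\emph{Step 3: a category argument.} If $q_i\to p$ weakly in $\cK$, the densities of $P_{f,q_i}$ converge
weakly in $L^2$. So do their $n$-fold tensor powers, since they are bounded and converge against
product functions. Thus $\PP_{q_i}(E)\to\PP_p(E)$ for every event $E$ determined by $n$ observations.
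Suppose also that $\kappa(q_i)\to v$. Taking $E=\{\operatorname{dist}(v,I_n)\le r\}$ and letting
$r\downarrow0$ gives
\begin{equation}\label{eq:limit}
\PP_p(v\in I_n)\ge\limsup_i\PP_{q_i}(\kappa(q_i)\in I_n).
\end{equation}
Let $\bar\cS$ be the norm closure of $\cS$ and
\[
E_m=\{p\in\bar\cS:\ \PP_p(\kappa(p)\in I_n)\ge1/m\text{ for all }n\ge m\}.
\]
By \eqref{eq:limit}, $E_m$ is norm closed. Suppose that it has nonempty interior in $\bar\cS$. This
interior contains some $p\in\cS$. Using \eqref{eq:jump} with smaller and smaller $\delta$, and then
\eqref{eq:limit}, we find distinct $v_0,\dots,v_m$ with $\PP_p(v_l\in I_n)\ge1/m$ for all $l$ and all
$n\ge m$. The expected number of these points in $I_n$ is at least $1+1/m$. But it is at most $1+o(1)$,
because the length of $I_n$ tends to $0$. This contradiction shows that $E_m$ is nowhere dense.

By \eqref{eq:jump}, $\bar\cS$ has no isolated points. Baire's theorem thus provides $p\in\bar\cS$ that
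lies in no $E_m$ and does not correspond to independence. A copula with a density is not completely
dependent, so $P=P_{f,p}$ has the required properties. For the last assertion take
$I_n=[\tilde\kappa_n-a_n,\tilde\kappa_n+a_n]$.
\end{proof}

The theorem applies to $\Lambda_\varphi$ and to the measures of Section \ref{sec:class}. In particular,
no limit theorem for any estimator can yield shrinking confidence intervals for $\Lambda_\varphi$ at all
copulas. We conclude by showing that neither (A3) nor continuity can be dropped from it.

\begin{proposition}[Asymptotic normality for all distributions]\label{prop:universal}
Let $d$ be fixed.
\begin{enumerate}[(i)]
\item $\bar\Lambda=\sum_j\pi_j\Lambda_j$ is continuous and satisfies (A1) and (A2). For every $P$,
$\sqrt n(\bar\Lambda(P_n)-\bar\Lambda(P))$ is asymptotically normal.
\item There is a functional $\kappa^\circ$ satisfying (A1)--(A3) and $|\kappa^\circ-\Lambda|\le\eps$, with a
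rank estimator $\hat\kappa_n^\circ$ that is strongly consistent for every $P$. For every $P$ that is not
completely dependent, $\sqrt n(\hat\kappa_n^\circ-\kappa^\circ(P))$ is asymptotically normal.
\end{enumerate}
In both cases the limit is centered, possibly degenerate, and its variance can be estimated
consistently.
\end{proposition}

\begin{proof}
(i) The first assertions follow from Lemma \ref{lem:levels}, which also gives $\bar\Lambda<1$. By Lemma
\ref{lem:smooth} and \eqref{eq:tail}, $\bar\Lambda$ has three bounded derivatives, so Lemma
\ref{lem:expansion} applies.

(ii) Let $c_m=1-(1+\eps)^{-m}$ and $m(t)=\min\{m\ge0:t\le c_{m+1}\}$ for $t<1$. Put $\kappa^\circ=1$ if
$\Lambda=1$, and otherwise
\[
\kappa^\circ=c_m+(c_{m+1}-c_m)\bar\Lambda,\qquad m=m(\Lambda).
\]
Then (A1)--(A3) hold. If $\Lambda<1$, both $\kappa^\circ$ and $\Lambda$ lie in $[c_m,c_{m+1}]$, which has length
at most $\eps$. Define $\hat\kappa_n^\circ$ by the same formula with $\bar\Lambda(P_n)$ and
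$\hat m=m(\Lambda_{K(n)}(P_n)-n^{-1/4})$. By \eqref{eq:as}, the argument of $m(\cdot)$ almost surely
converges to $\Lambda$ and is eventually at most $\Lambda$. If $\Lambda=1$, then $\hat m\to\infty$. If $\Lambda<1$,
then eventually $\hat m=m(\Lambda)$, because $m(\cdot)$ is a left-continuous step function. Also
$\bar\Lambda(P_n)\to\bar\Lambda(P)$ almost surely by \eqref{eq:as}. The assertions now follow from (i).
\end{proof}

\begin{remark}
Consider three requirements for a functional satisfying (A1) and (A2): axiom (A3), continuity, and
root-$n$ inference at every law that is not completely dependent. Any two can be met, but not all
three. The measure $\kappa^\circ$ serves only to mark this boundary, since it has jumps and its limit
theorem is not uniform. The measure $\kappa$ keeps (A3) and continuity, and gives up the third
requirement only for laws that violate a modulus chosen in advance.
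\end{remark}

\end{document}
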